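\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sS}{{\sf S}}
\newcommand{\sG}{{\sf G}}
\newcommand{\sL}{{\sf L}}
\newcommand{\sA}{{\sf A}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sJ}{{\sf J}}
\newcommand{\LL}{\mathscr{L}_\delta}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\MM}{\mathscr{M}}
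\newcommand{\TT}{\mathscr{T}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\ii}{{\rm i}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title{The optimal preparation of initial data in three-scale singular limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quasilinear symmetric hyperbolic systems on $\RR^d$ with a solution-dependent symmetrizer and a stiff skew-adjoint term of size $\eps^{-1}(1+\delta|D|)$. Duch\^ene, Duran and Msheik obtained a uniform lifespan when the fast waves in the data have amplitude $\cO(\eps\delta^s)$ with $s>d/2$, under restrictions on the two parameters. We determine the exact threshold for their class of systems. The amplitude $\cO(\eps\delta^{d/2})$ is sufficient, for all $0<\eps\le\delta\le1$. If this amplitude is multiplied by any diverging factor, solutions may blow up in a time that tends to zero. As an application we justify the hyperbolized Boussinesq--Peregrine and Serre--Green--Naghdi systems with topography and mildly prepared data in dimension two, a case that had been left open.
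\end{abstract}

\section{Introduction}

\subsection{Presentation}

This paper concerns the lifespan of solutions $U:(t,x)\in\RR\times\RR^d\to\RR^n$ to
\begin{equation}\label{eq.general}
\sS_0(U)\partial_tU+\sum_{l=1}^d\sS_l(U)\partial_{x_l}U+\sG(U)U=\frac1\eps\LL U,\qquad 0<\eps\le\delta\le1 .
\end{equation}
The matrices $\sS_l$ are symmetric and $\LL$ is a skew-adjoint Fourier multiplier, for example $\sL_0+\delta\sum_l\sL_l\partial_{x_l}$. Such systems describe rapidly rotating fluids. They also arise when a dispersive equation is replaced by a stiff hyperbolic system for numerical purposes.

Duch\^ene, Duran and Msheik~\cite{DDM} observed that variations of $\sS_0(U)$ quickly turn smooth fast waves into oscillations of wavelength $\delta$. To control solutions uniformly, they supplemented the usual condition $\partial_tU|_{t=0}=\cO(1)$ with bounds on higher time derivatives, and they set the goal of making these conditions as weak as possible. We find the weakest size condition of this kind. Let $\eps\nu$ denote the amplitude of the fast waves, so that they contribute $\nu\eps^{1-j}$ to $\partial_t^jU$. A uniform lifespan holds throughout the class of~\cite{DDM} if and only if $\nu\lesssim\delta^{d/2}$.

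\subsection{Outline}

The results are stated in Section~\ref{S.results} and compared with the literature in Section~\ref{S.discussion}. Section~\ref{S.mechanism} explains informally where the threshold comes from. We define our weights in Section~\ref{S.weights}, prove the stability estimate in Section~\ref{S.stability}, and deduce uniform well-posedness in Section~\ref{S.completion}. Section~\ref{S.blowup} constructs the solutions that blow up and can be read independently. Section~\ref{S.applications} treats the water-wave models. Three estimates in weighted spaces are proved in Appendix~\ref{S.technical}.

\subsection{Main results}\label{S.results}

We use the hypotheses of~\cite{DDM}. The parameters range over a set $\mathcal S\subset\{0<\eps\le\delta\le1\}$. The coefficients may depend on them, but all bounds are uniform on $\mathcal S$.
\begin{enumerate}[(H1)]
\item The real matrices $\sS_0,\dots,\sS_d,\sG$ are smooth functions on an open neighborhood $\Omega$ of $0\in\RR^n$, each derivative being bounded on compact subsets. The $\sS_l$ are symmetric.
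\item For each compact $K\subset\Omega$ there is $c_K>0$ such that $\sS_0\ge c_K\Id$ on $K$.
\item The multiplier $\LL$ preserves real functions. Its symbol is measurable and skew-Hermitian, and $\|\sL_\delta(\xi)\|\le N_{\mathscr L}(1+\delta|\xi|)$.
\item There is a measurable family of orthogonal projections $\Pi_\delta(\xi)$ commuting with $\sL_\delta(\xi)$ such that, for some $C_{\mathscr L}\ge0$, $c_{\mathscr L}>0$ and all $X\in\CC^n$,
\[
|\sL_\delta\Pi_\delta X|\le\eps C_{\mathscr L}(1+|\xi|)|X|,\qquad
|\sL_\delta(\Id-\Pi_\delta)X|\ge c_{\mathscr L}(1+\delta|\xi|)|(\Id-\Pi_\delta)X| .
\]
\end{enumerate}
In place of a sign condition on $\sG(0)$ we fix $\gamma\ge0$ such that $\jb{\sG(0)X,X}\ge-\gamma|X|^2$ on $\RR^n$. The energy estimates of~\cite{DDM} correspond to $\gamma=0$. We consider positive times only, since (H1)--(H4) are invariant under time reversal.

Throughout, $k>d/2+1$ is an integer. We rely on the classical local theory (see~\cite[Ch.~2]{Majda}, and~\cite{CJS,DDM} for the present setting). For fixed parameters, data $U^{\rm in}\in H^k$ with values in a compact subset of $\Omega$ generate a unique maximal solution $U\in\bigcap_{j=0}^kC^j([0,T^\star);H^{k-j})$. If $T^\star<\infty$, then $|U|_{H^k}$ is unbounded or $U$ leaves every compact subset of $\Omega$.

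\begin{Theorem}[Well-posedness]\label{T.main}
Assume (H1)--(H4). Let $K\subset\Omega$ be compact and $C_0>0$. There exist $T,C>0$ with the following property. Let $(\eps,\delta)\in\mathcal S$ and
\[ \eps^{k-1}\le\nu\le\delta^{d/2}. \]
If $U^{\rm in}\in H^k\setminus\{0\}$ takes values in $K$ and
\begin{equation}\label{eq.prepared}
M:=\Big(|U|_{H^k}+|\partial_tU|_{H^{k-1}}+\frac{\eps^{k-1}}{\nu}|\partial_t^kU|_{L^2}\Big)\Big|_{t=0}\le C_0,
\end{equation}
then $T^\star>T/(M+\gamma)$. On $[0,T/(M+\gamma)]$ one has $|(U,\partial_tU,\nabla U)|_{L^\infty}\le CM$ and
\begin{equation}\label{eq.estimate}
\begin{aligned}
|U|_{H^i}&\le CM\max\{1,\nu\delta^{1-i}\},&&0\le i\le k,\\
|\partial_t^jU|_{H^i}&\le CM\max\{1,\nu\eps^{1-j}\delta^{-i}\},&&1\le j\le k,\quad 0\le i\le k-j.
\end{aligned}
\end{equation}
\end{Theorem}

The weakest hypothesis is obtained for $\nu=\delta^{d/2}$. Smaller values of $\nu$ give better bounds. In applications one prefers to compute fewer than $k$ time derivatives.

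\begin{Corollary}\label{C.J}
Let $J\in\{1,\dots,k\}$ and $\eps^{J-1}\le\nu\le\delta^{d/2}$. Theorem~\ref{T.main} remains true with $M$ replaced by
\[
M_J:=\Big(\sum_{j=0}^{J-1}|\partial_t^jU|_{H^{k-j}}+\frac{\eps^{J-1}}{\nu}|\partial_t^JU|_{H^{k-J}}\Big)\Big|_{t=0}.
\]
\end{Corollary}

\begin{Remark}[Comparison with~\cite{DDM}]
The main result of that paper, \cite[Theorem~1.4]{DDM}, involves integers $j_\sharp\ge j_0\ge1$ and a real $i_0\ge0$ with $i_0+j_0>d/2+1$. It assumes $M_J\le C_0$ for $J=j_\sharp$ and $\nu=\eps^{j_0-1}\delta^{i_0}$. It also assumes, for a large constant $\lambda$, that
\[ \delta\le1/\lambda,\qquad\lambda\eps\le\delta,\qquad(\lambda\eps)^{j_\sharp-j_0}\le\delta^{i_0}. \]
It gives the lifespan above and $|\partial_t^jU|_{H^i}\le CM_J\max\{1,\delta^{i_0+j_0-i-j}\}$ for $j\le j_0$. Since $\nu\le\delta^{i_0+j_0-1}$, this is contained in Corollary~\ref{C.J}. (If $j_\sharp>k$, take $J=k$ and $\nu=\eps^{k-1}$.) We improve it in four ways.
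\begin{enumerate}[(a)]
\item The endpoint $i_0+j_0=d/2+1$ is allowed.
\item The constant $\lambda$ disappears. Theorem~\ref{T.main} applies to every $(\eps,\delta)\in\mathcal S$, because $\eps^{k-1}\le\delta^{d/2}$ always holds.
\item Condition~\eqref{eq.prepared} adds a single $L^2$ bound to the usual notion of well-prepared data. Nothing is assumed on the time derivatives of orders $2,\dots,k-1$.
\item For $1\le j<j_0$, the factor in~\eqref{eq.estimate} is $\max\{1,\eps^{j_0-j}\delta^{i_0-i}\}$. In~\cite[Theorem~1.9]{DDM} this bound requires the derivatives of $\sS_0$ to be $\cO(\eps/\delta)$.
\end{enumerate}
\end{Remark}

The condition $\nu\lesssim\delta^{d/2}$ cannot be weakened, whatever the relative size of $\eps$ and $\delta$.

\begin{Theorem}[Optimality]\label{T.sharp}
Let $d\ge1$ and $\sS_1=\dots=\sS_d=0$. There are functions $\sS_0,\sG$ on $\Omega=\RR^{11}$, independent of the parameters and satisfying (H1), (H2) and $\sG(0)=0$, with the following property. Consider any sequence of triples $(\eps,\delta,\nu)$, with $\delta$ decreasing, such that
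\[ 0<\eps\le\delta\le1,\qquad\nu\le1,\qquad\nu\,\delta^{-d/2}\to\infty. \]
Then there are operators $\LL$ satisfying (H3) and (H4) with $N_{\mathscr L}=2$, $C_{\mathscr L}=0$, $c_{\mathscr L}=1/3$, and initial data such that, at $t=0$ and uniformly along the sequence,
\begin{equation}\label{eq.bad-data}
|U|_{H^k}\lesssim1,\qquad|\partial_t^jU|_{H^{k-j}}\lesssim\max\{1,\nu\eps^{1-j}\}\quad(1\le j\le k),
\end{equation}
while $T^\star\to0$.
\end{Theorem}

\begin{Remark}
Taking $\nu=1$ shows that the usual condition $\partial_tU|_{t=0}=\cO(1)$ is insufficient along every sequence with $\delta\to0$. Moreover the statement of~\cite[Theorem~1.4]{DDM} is false for every pair with $i_0+j_0<d/2+1$. To see this, take $\nu=\eps^{j_0-1}\delta^{i_0}$ and $\eps=\delta^{1+s}$, with $s>0$ so small that $\nu\gg\delta^{d/2}$. Then let $j_\sharp$ be the least integer such that $\eps^{j_\sharp-1}\ll\nu$.
\end{Remark}

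\begin{Remark}
The operators in Theorem~\ref{T.sharp} are nonlocal and their symbols are discontinuous, as the framework of~\cite{DDM} permits. We do not claim that the threshold is optimal for a given differential operator, where dispersion may help.
\end{Remark}

\subsection{Discussion}\label{S.discussion}

\paragraph{Two-scale limits.}
Klainerman and Majda~\cite{KM} obtained uniform estimates when the symmetrizer is nearly constant. Browning and Kreiss~\cite{BK} allowed general symmetrizers, for data with many bounded time derivatives. Schochet~\cite{Schochet} reduced the requirement to one time derivative under an ellipticity assumption. He estimates pure space and pure time derivatives by the energy method and recovers the mixed ones from the equation. We follow this scheme, as do~\cite{Duchene,DDM}.

\paragraph{Three-scale limits.}
Cheng, Ju and Schochet~\cite{CJS} and Schochet and Xu~\cite{SX20,SX22} consider symmetrizers of the form $\widetilde\sS_0(\frac\eps\delta U)$. This structure allows less preparation (see also~\cite[Theorem~1.10]{DDM}), and our results do not contain theirs. An example in~\cite[Section~2]{CJS} shows that uniform Sobolev bounds can fail, but its solutions are global. For symmetrizers with variations of order one, the closest results are those of Duch\^ene~\cite{Duchene} on a specific system and of~\cite{DDM} on the general class.

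\paragraph{The method.}
In~\cite{DDM}, the Lipschitz norm is controlled through a uniform bound on $(\partial_tU,\nabla U)$ in some $H^{s_0}$ with $s_0>d/2$. No such bound can be expected at the threshold. We use instead the sum of a Sobolev space for the slow motion and a semiclassical Sobolev space for the fast waves. The corresponding Fourier weights are in the spirit of frequency envelopes~\cite{Tao}. The forward and backward use of the equation is taken from~\cite{Schochet,DDM}. Here it is iterated finitely many times along a scale of weights, and the nonlinear remainders are included in the energy. As a result no smallness of $\delta$ or $\eps/\delta$ is needed.

The counterexample combines known mechanisms: the focusing of oscillations (see Joly, M\'etivier and Rauch~\cite{JMR}), explosive resonant interactions~\cite{CRS}, and a monotone ratio related to Levine's concavity argument~\cite{Levine}. The work consists in realizing them under (H1)--(H4) without losing any factor.

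\subsection{Focusing mechanism}\label{S.mechanism}

The following heuristic is not used in the proofs. A fast wave of amplitude $\eps\nu$ contributes $\nu$ to $|\partial_tU|_{L^2}$. Its time frequency is of order $1/\eps$, so by (H4) its wavelength can shrink to $\delta$ but no further. It may then gather in a ball of radius $\delta$, where $|\partial_tU|$ reaches $\nu\delta^{-d/2}$. If this number is bounded, the solution remains Lipschitz. If it is large and the wave stays in place, a quadratic resonance can destroy the solution in a time of order $\delta^{d/2}/\nu$.

\section{Admissible weights}\label{S.weights}

We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $|f|_\tau=|\tau(D)f|_{L^2}$ for a weight $\tau(\xi)$. Constants never depend on $(\eps,\delta,\nu)$, and $C(\cdot)$ denotes a non-decreasing function. Set
\[ m=k-1>d/2,\qquad\omega(\xi)=\jb{\delta\xi}/\eps\ge\jb\xi,\qquad\varkappa=\eps^m/\nu\le1, \]
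and define
\[ \sigma_p=\min\{\jb\xi^{m-p},\varkappa\omega^{m-p}\}\quad(0\le p\le m),\qquad\sigma_{-1}=\jb\xi\sigma_0 . \]
Note that $\varkappa\omega^{m-p}=\nu^{-1}\eps^p\jb{\delta\xi}^{m-p}$ and $\sigma_m=\varkappa$. The derivative $\partial_t^{p+1}U$ will be measured with the weight $\sigma_p$. We also need intermediate weights. For integers $a\ge-1$ and $-1\le p\le m$, let
\[ \sigma_p^a=\sigma_p\quad\text{if }p\le a,\qquad\sigma_p^a=\sigma_a\,\omega^{a-p}\quad\text{if }p>a. \]
We denote by $X_p$ and $X_p^a$ the space $H^{m-p}$ with the norms $|\cdot|_{\sigma_p}$ and $|\cdot|_{\sigma_p^a}$.

\begin{Definition}
A positive radial weight $\tau$ is \emph{admissible} if $\tau$ is non-decreasing in $|\xi|$ and $\tau/\sigma_{-1}$ is non-increasing in $|\xi|$.
\end{Definition}

\begin{Lemma}\label{L.weights}
\begin{enumerate}[(i)]
\item Each $\sigma_p^a$ is admissible. If $\tau$ is admissible, then $\tau/\jb\xi^k$ is non-increasing.
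\item One has $\sigma_0\ge1$ and $|1/\sigma_0|_{L^2}\lesssim1$. Hence $|f|_{L^\infty}\lesssim|\widehat f|_{L^1}\lesssim|f|_{X_0}$.
\item For $0\le p\le m$ and $a\ge-1$,
\begin{equation}\label{eq.weights}
\sigma_p^a\le\sigma_p^{a+1}\le\sigma_p,\qquad\jb\xi\,\sigma_p^{a+1}\le\sigma_{p-1}^a\le\omega\,\sigma_p^a .
\end{equation}
The last inequality is an equality when $p>a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The functions $\omega$ and $\rho=\jb\xi/\omega\in(0,1]$ are non-decreasing. Let $a'=\min\{a,p\}$. Then $\sigma_p^a$ equals $\omega^{m-p}\min\{\rho^{m-a'},\varkappa\}$ if $a'\ge0$, and $\omega^{m-p}\rho\min\{\rho^m,\varkappa\}$ if $a'=-1$. Both are non-decreasing. The remaining assertions hold because the following ratios are non-increasing for $0\le a'\le m$:
\[ \frac{\sigma_{a'}}{\sigma_0}=\omega^{-a'}\min\big\{\rho^{-a'},\max\{1,\varkappa\rho^{-m}\}\big\},\qquad\frac{\sigma_{-1}}{\jb\xi^k}=\min\{1,\varkappa\rho^{-m}\}. \]

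(ii) We have $1/\sigma_0=\max\{\jb\xi^{-m},\nu\jb{\delta\xi}^{-m}\}\le1$. Its $L^2$ norm is $\cO(1+\nu\delta^{-d/2})$.

(iii) Since $\jb\xi\le\omega$, we have $\jb\xi\sigma_p\le\sigma_{p-1}\le\omega\sigma_p$ for $0\le p\le m$. Use this at the index $\min\{p,a+1\}$ in the definition of $\sigma_p^a$.
\end{proof}

\section{Stability}\label{S.stability}

In this section $U$ is an $H^k$ solution of~\eqref{eq.general} with values in a fixed compact set $K'\subset\Omega$. Smooth functions of $U$ are cut off outside a neighborhood of $K'$, so that Lemma~\ref{L.composition} applies to them. We write $U_j=\partial_t^jU$, $\sS_l=\sS_l(U)$, $\PP=\Pi_\delta(D)$, $\PP^\perp=\Id-\PP$, and
\[ \cF_a=\sum_{j=0}^k|U_j|_{X_{j-1}^a},\qquad\cF=\cF_m=\sum_{j=0}^k|U_j|_{X_{j-1}} . \]

\begin{Proposition}[Stability]\label{P.stability}
There is a continuous function $\cG(t)\ge0$ such that
\[ \cG\le C(\cF)\cF,\qquad\cF\le C(\cG)\cG,\qquad\ddt\cG^2\le C(\cG)(\cG+\gamma)\cG^2 . \]
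\end{Proposition}

\subsection{General estimates}

The symbol $C^{(0)}$ denotes a constant of the form $C(|U|_{X_{-1}})$. By Lemmas~\ref{L.composition} and~\ref{L.commutator}, for every smooth $F$ and admissible $\tau$,
\begin{equation}\label{eq.mult}
|F(U)f|_\tau\le C^{(0)}|f|_\tau .
\end{equation}

\paragraph{Nonlinear terms.}
We denote by $\cQ_p$ any vector whose entries are finite sums of terms
\[ F(U)\prod_{i=1}^\ell\partial_t^{p_i}W_i,\qquad\ell\ge2,\qquad\sum_ip_i\le p, \]
where $F$ is smooth and each $W_i$ is a component of $(U,\partial_tU,\nabla U)$. Thus $\partial_t\cQ_p$ is of type $\cQ_{p+1}$. By~\eqref{eq.weights}, the norm of $\partial_t^{p_i}W_i$ in $X_{p_i}^a$ is at most $\sum_{j\le p_i+1}|U_j|_{X^a_{j-1}}$. Lemmas~\ref{L.product} and~\ref{L.composition} therefore give, for $a\ge0$ and $0\le p\le m$,
\begin{equation}\label{eq.Q}
|\cQ_p|_{X_p^a}\le C(y)y^2,\qquad y=\sum_{j=0}^{p+1}|U_j|_{X_{j-1}^a}.
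\end{equation}

Differentiating~\eqref{eq.general} in time, we find
\begin{equation}\label{eq.chain}
\sS_0U_{p+1}+\sum_{l=1}^d\sS_l\partial_{x_l}U_p+\sG(0)U_p-\frac1\eps\LL U_p=N_p,\qquad0\le p\le m,
\end{equation}
where
\[ N_0=(\sG(0)-\sG(U))U,\qquad N_{p+1}=\partial_tN_p-(\partial_t\sS_0)U_{p+1}-\sum_l(\partial_t\sS_l)\partial_{x_l}U_p . \]
Both $N_0$ and $\partial_tN_0$ are of type $\cQ_0$. By induction, $N_p$ is of type $\cQ_{p-1}$ for $p\ge1$. Hence
\begin{equation}\label{eq.N}
|N_p|_{X_p}+|\partial_tN_p|_{X_p}\le C(\cF)\cF^2,\qquad0\le p\le m.
\end{equation}

\paragraph{Energy estimates.}
Each $W\in\{U,\partial_tU,\partial_{x_1}U,\dots,\partial_{x_d}U\}$ satisfies
\begin{equation}\label{eq.prolonged}
\sS_0\partial_tW+\sum_{l=1}^d\sS_l\partial_{x_l}W+\sG(0)W-\frac1\eps\LL W=\cQ_0 .
\end{equation}
Apply $\sigma_0(D)$ to the equations for $U$ and $\partial_{x_l}U$, and $\varkappa\partial_t^m$ to the equation for $\partial_tU$. Then each $Z$ in the list
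\[ \mathcal Z=\big(\sigma_0(D)U,\ \sigma_0(D)\partial_{x_1}U,\ \dots,\ \sigma_0(D)\partial_{x_d}U,\ \varkappa U_k\big) \]
solves~\eqref{eq.prolonged} with a new right-hand side $R$, and $|R|_{L^2}\le C(\cF)\cF^2$. For the last entry this holds because $R=\varkappa\cQ_m$. For the others, $R$ consists of $\sigma_0(D)\cQ_0$ and commutators with the $\sS_l$. These are bounded by Lemma~\ref{L.commutator}, since $|\jb D^{-1}(\partial_tW,\nabla W)|_{X_0}\lesssim\cF$ for $W=U$ and $W=\partial_{x_l}U$.

The functions $Z$ and $R$ are continuous in time with values in $L^2$. The first derivatives of the coefficients are bounded pointwise by $C(\cF)\cF$. The $L^2$ energy identity, justified by Friedrichs mollifiers, gives
\begin{equation}\label{eq.energy}
\ddt\sum_{Z\in\mathcal Z}(\sS_0Z,Z)_{L^2}\le C(\cF)(\cF+\gamma)\cF^2 .
\end{equation}
The sum on the left is equivalent to $|U|_{X_{-1}}^2+|U_k|_{X_m}^2$.

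\paragraph{Forward estimates.}
By (H3), the symbol of $\eps^{-1}\LL$ is $\cO(\omega)$. We solve~\eqref{eq.chain} for $U_{p+1}$ and use~\eqref{eq.mult} together with the equality case of~\eqref{eq.weights}. This yields
\begin{equation}\label{eq.forward}
|U_{p+1}|_{X_p^a}\le C^{(0)}\big(|U_p|_{X_{p-1}^a}+|N_p|_{X_p^a}\big),\qquad-1\le a<p\le m .
\end{equation}

\paragraph{Backward estimates.}
We first show that, if $\tau$ is admissible and $|f|_\tau<\infty$, then
\begin{equation}\label{eq.coercive}
|f|_\tau\le C^{(0)}\big(|\PP\sS_0f|_\tau+|\PP^\perp f|_\tau\big).
\end{equation}
For $\tau=1$ this follows from (H2) and the identity
\[ (\sS_0f,f)_{L^2}=(\PP\sS_0f,f)_{L^2}+(\sS_0f,\PP^\perp f)_{L^2}. \]
Applying this case to $\tau(D)f$ and using Lemma~\ref{L.commutator}, we obtain~\eqref{eq.coercive} with an additional term $C^{(0)}|\jb D^{-1}f|_\tau$ on the right. Since $\tau\le\tau(0)\jb\xi^k$, we have for every $\Lambda\ge1$
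\[ |\jb D^{-1}f|_\tau\le\Lambda^{-1}|f|_\tau+\Lambda^k\tau(0)|f|_{L^2}. \]
The first term is absorbed by taking $\Lambda=2C^{(0)}$. The second is controlled by the case $\tau=1$, because $\tau(0)\le\tau$. This proves~\eqref{eq.coercive}.

We now claim that for every $a\ge-1$,
\begin{equation}\label{eq.backward}
\cF_{a+1}\le C^{(0)}Y,\qquad Y:=\cF_a+|U_k|_{X_m}+\sum_{p=0}^m|N_p|_{X_p^{a+1}} .
\end{equation}
Rewrite~\eqref{eq.chain} as
\begin{equation}\label{eq.split}
\sS_0U_{p+1}=\frac1\eps\LL\PP^\perp U_p+R_p,\qquad R_p=N_p-\sum_l\sS_l\partial_{x_l}U_p-\sG(0)U_p+\frac1\eps\LL\PP U_p .
\end{equation}
By (H4), \eqref{eq.mult} and $\jb\xi\sigma_p^{a+1}\le\sigma_{p-1}^a$, we have $|R_p|_{X_p^{a+1}}\le C^{(0)}Y$ for $0\le p\le m$.

We prove $|U_{p+1}|_{X_p^{a+1}}\le C^{(0)}Y$ by descending induction on $p$. For $p=m$ it follows from $\sigma_m^{a+1}\le\sigma_m$. Assume it for some $p\ge1$. Then (H4), $\sigma_{p-1}^{a+1}\le\omega\sigma_p^{a+1}$ and~\eqref{eq.split} give
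\[ |\PP^\perp U_p|_{X_{p-1}^{a+1}}\lesssim|\eps^{-1}\LL\PP^\perp U_p|_{X_p^{a+1}}\le C^{(0)}Y . \]
At the index $p-1$, equation~\eqref{eq.split} gives $\PP\sS_0U_p=\PP R_{p-1}$. Thus~\eqref{eq.coercive} yields $|U_p|_{X_{p-1}^{a+1}}\le C^{(0)}Y$, which completes the induction. The term $j=0$ of $\cF_{a+1}$ is the same as in $\cF_a$, so~\eqref{eq.backward} is proved.

\subsection{Proof of the stability estimate}

Define
\[ \cG^2=\sum_{Z\in\mathcal Z}(\sS_0Z,Z)_{L^2}+\sum_{p=0}^m|N_p|_{X_p}^2 . \]
By~\eqref{eq.N}, $\cG\le C(\cF)\cF$. Conversely, $C^{(0)}\le C(\cG)$, and $|N_p|_{X_p^a}\le\cG$ for all $a$. Estimate~\eqref{eq.forward} with $a=-1$ gives $\cF_{-1}\le C(\cG)\cG$. Applying~\eqref{eq.backward} successively for $a=-1,\dots,m-1$ gives $\cF\le C(\cG)\cG$. The differential inequality now follows from~\eqref{eq.N} and~\eqref{eq.energy}. This proves Proposition~\ref{P.stability}.\qed

\begin{Remark}\label{R.symmetry}
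The symmetry of $\sS_1,\dots,\sS_d$ enters Sections~\ref{S.stability} and~\ref{S.completion} only through the local theory and~\eqref{eq.energy}. The derivation of~\eqref{eq.energy} uses no equation other than~\eqref{eq.prolonged}. Hence Theorem~\ref{T.main} and Corollary~\ref{C.J} also hold when these matrices are not symmetric, under two conditions. The local theory must apply, and solutions must satisfy~\eqref{eq.prolonged} with $\sS_0,\dots,\sS_d$ replaced by some matrices that obey (H1) and (H2).
\end{Remark}

\section{Large-time well-posedness; proof of Theorem~\ref{T.main}}\label{S.completion}

It remains to bound $\cF$ at the initial time.

\begin{Proposition}\label{P.preparation}
In the setting of Section~\ref{S.stability}, the following hold at each time.
\begin{enumerate}[(i)]
\item For $0\le a\le m$, one has $\cF_a\le C(y)y$ with $y=\sum_{j=0}^{a+1}|U_j|_{X_{j-1}}$.
\item One has $\cF\le C(\cE)\cE$ with $\cE=|U|_{X_{-1}}+|\partial_tU|_{X_0}+|\partial_t^kU|_{X_m}$.
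\end{enumerate}
\end{Proposition}

\begin{proof}
For $p\ge1$ and $a\ge0$, \eqref{eq.weights} and~\eqref{eq.Q} give
\begin{equation}\label{eq.gain}
|N_p|_{X_p^a}\le|N_p|_{X_p^{a+1}}\le|N_p|_{X_{p-1}^a}\le C(y_p)y_p^2,\qquad y_p=\sum_{j=0}^p|U_j|_{X_{j-1}^a}.
\end{equation}
Combined with~\eqref{eq.forward}, this gives $y_{p+1}\le C(y_p)y_p$ for $a<p\le m$. Since $y_{a+1}=y$ and $y_k=\cF_a$, we obtain (i).

In particular $\cF_0\le C(\cE)\cE$. Insert~\eqref{eq.gain} and $|N_0|_{X_0}\le C(\cE)\cE^2$ in~\eqref{eq.backward}. We get $\cF_{a+1}\le C(\cF_a+\cE)(\cF_a+\cE)$ for $a\ge0$, and (ii) follows after $m$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Let $K'\subset\Omega$ be a compact neighborhood of $K$. Since $\cE(0)\le M$, Propositions~\ref{P.preparation} and~\ref{P.stability} give $\cG(0)\le C_1M$. As long as $\cG\le2C_1M$ and $U$ takes values in $K'$, we have $\cF\le CM$ and
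\[ \cG(t)\le C_1Me^{C(M+\gamma)t},\qquad|U(t)-U^{\rm in}|_{L^\infty}\le CMt . \]
For $T$ small, a continuity argument shows that both conditions persist on $[0,T/(M+\gamma)]\cap[0,T^\star)$. For fixed parameters $\cF$ controls $|U|_{H^k}$, so $T^\star>T/(M+\gamma)$.

The $L^\infty$ bound follows from Lemma~\ref{L.weights}(ii). For $j\ge1$ and $0\le i\le k-j$,
\[ \frac{\jb\xi^i}{\sigma_{j-1}}=\max\big\{\jb\xi^{i+j-k},\ \nu\eps^{1-j}\jb\xi^i\jb{\delta\xi}^{j-k}\big\}\le\max\{1,\nu\eps^{1-j}\delta^{-i}\}. \]
This gives the second line of~\eqref{eq.estimate}. The first follows from the case $j=1$, since $\sigma_{-1}=\jb\xi\sigma_0$ and $\sigma_0\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.J}]
Let $a=J-1$. For $p\ge a$ we have $\eps^p\le\nu$, hence $\sigma_p=\varkappa\omega^{m-p}=\sigma_p^a$. Thus $\cF=\cF_a$, and Proposition~\ref{P.preparation}(i) gives $\cF(0)\le CM_J$. The rest of the proof is unchanged.
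\end{proof}

\section{Blow-up above the threshold; proof of Theorem~\ref{T.sharp}}\label{S.blowup}

The notation introduced in this section is local to it. Limits and $o(\cdot)$ refer to the given sequence, and finitely many of its terms may be ignored.

\subsection{The system and the data}

Fix a smooth non-decreasing $g:\RR\to[0,1]$ that vanishes exactly on $(-\infty,1]$. For $t_0\in(0,1/2)$, set
\[ \Gamma(t)=\int_0^tg\Big(\frac1{1-t_0+s}\Big)\,{\rm d}s,\qquad h=\frac\delta{\Gamma(t_0)},\qquad r_0=\eps\,t_0^{-1/2}. \]
The number $\Gamma(t_0)\in(0,t_0]$ depends on $t_0$ only. Since $\nu\delta^{-d/2}\to\infty$, we can let $t_0\to0$ so slowly that $t_0^{-1/2}h^{d/2}\le\nu$. Then
\[ \delta\le h\to0,\qquad r_0\le h\,t_0^{1/2}\to0,\qquad r_0h^{d/2}\le\eps\nu . \]

Identify $\CC^2$ with $\RR^4$, with inner product $\jb{\zeta,\zeta'}=\Re(\zeta\cdot\overline{\zeta'})$. Set
\[ \sJ=\diag(\ii,2\ii),\qquad\sB(y)\zeta=(4\ii y_2\bar\zeta_1+\ii\bar y_1\zeta_2,\,-\ii y_1\zeta_1),\qquad\sA(y)=\exp\sB(y). \]
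The matrix $\sB(y)$ is symmetric and real-linear in $y$, so $\sA(y)$ is positive definite. The quadratic map $q(y)=\sB(y)\sJ y=(2\bar y_1y_2,y_1^2)$ satisfies
\begin{equation}\label{eq.q}
q(y)=\nabla\Re(\bar y_1^2y_2),\qquad\jb{q(y),\sJ y}=0,\qquad Dq(y)\sJ y=\sJ q(y).
\end{equation}

Let $\chi$ be the Fourier projection onto $\{|h\xi|\le2\}$, and let $\MM$ be the unitary multiplier with symbol $e^{\ii h|\xi|^2/2}$. The unknown is $U=(z,y,w,\theta,b)\in\CC^2\times\CC^2\times\RR^3$. With
\[ u=\tfrac12\chi(\MM z+y),\qquad\alpha=g(\theta)b^2, \]
and a constant $\kappa>0$ to be chosen at the end, the system is
\begin{equation}\label{eq.example}
\left\{\begin{aligned}
&\eps\partial_tz=(\sJ+2\ii\alpha)\MM^*u,\qquad\eps\partial_ty=\sA(y)\sJ u,\\
&\eps\partial_tw=\kappa(1+w^2)\jb{\sJ y,\sJ u},\\
&\partial_t\theta+\theta^2=0,\qquad\partial_tb=0.
\end{aligned}\right.
\end{equation}
It has the form~\eqref{eq.general} with $\LL U=(\sJ\MM^*u,\sJ u,0,0,0)$, $\sG(U)=\diag(0,0,0,\theta,0)$ and
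\[
\sS_0^{-1}=\diag\left(1+2\alpha,\ 1+\alpha,\ \begin{pmatrix}\sA&\beta\\\beta^\top&1+\beta^\top\sA^{-1}\beta\end{pmatrix},\ 1,\ 1\right),\qquad\beta=\kappa(1+w^2)\sJ y .
\]
The first two entries act on $z_1$ and $z_2$. This matrix is smooth and positive definite on $\RR^{11}$. The map $U\mapsto(\MM^*u,u,0,0,0)$ is an orthogonal projection commuting with $\sJ$, and we take it as $\Id-\Pi_\delta(D)$. Its symbol is supported where $1+\delta|\xi|\le3$. Hence (H3) and (H4) hold with the announced constants.

Fix an even function $\varphi\ge0$ in $C_c^\infty(\{|x|<1\})$ with $|\varphi|_{L^2}=1$, and set
\[ f(t,x)=\varphi(x)\exp\Big(\ii\,\Gamma(t)\frac{\jb x^2}{2\delta}\Big). \]
For $t\le t_0$, the gradient of the phase is at most $1/h$ on the support of $\varphi$. Non-stationary phase then gives $|(1-\chi)f(t)|_{L^2}=\cO(h^N)$ for every $N$, uniformly in $t$. Completing the square in the Fourier integral of $f(t_0)=\varphi e^{\ii\jb x^2/2h}$ gives
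\begin{equation}\label{eq.focus}
\MM f(t_0)=c\,h^{-d/2}\psi_h(\cdot/h),\qquad|c|=1,
\end{equation}
where $\psi_h$ is the unitary inverse Fourier transform of $e^{\ii h\Delta/2}\varphi$. As $h\to0$, $\psi_h$ converges in $L^2$ to the inverse transform $\psi$ of $\varphi$. The function $\psi$ is real, and
\[ \Theta_0:=2^{-3/2}\int\psi^3>0, \]
because $\int\psi^3$ is a positive multiple of $(\varphi*\varphi*\varphi)(0)$.

Let $\phi\in C_c^\infty(\RR^d;[0,1])$ be equal to $1$ on the unit ball. The initial data are
\[ z=\bar c\,r_0h^{d/2}\chi(\varphi,\varphi),\quad y=\MM z,\quad w=0,\quad\theta=\frac\phi{1-t_0},\quad b=\Big(\frac\eps{2\delta}\Big)^{1/2}\jb x\phi . \]
The functions $b$ and $\partial_t^j\theta$ are bounded in $H^k$, and $\LL$ is bounded on the algebra $H^k$. By induction on $j$, system~\eqref{eq.example} gives $|(\eps\partial_t)^j(z,y,w)|_{H^k}\lesssim\eps\nu$ at $t=0$. This proves~\eqref{eq.bad-data}.

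Solving for $\theta$, we find $0\le\theta\le(1-t_0+t)^{-1}$, with equality on the unit ball. Consequently
\begin{equation}\label{eq.alpha}
\eps\partial_tf=\ii\alpha f,\qquad|\alpha(t)|_{L^\infty}\lesssim\frac\eps\delta\Gamma'(t)=o(1),\qquad|\partial_t\alpha|_{L^\infty}\lesssim1,
\end{equation}
and $\alpha=0$ for $t\ge t_0$.

\subsection{Proof of blow-up}

We assume that $T^\star>t_0+2t_0^{1/2}/\Theta_0$ and derive a contradiction. We use the norms
\[ \|F\|=|F(h\,\cdot)|_{L^2},\qquad\|F\|_*=|F(h\,\cdot)|_{H^k}. \]
The second is an algebra norm and dominates the $L^\infty$ norm. The two are uniformly equivalent on the range of $\chi$. Set
\[ v=y-u,\qquad E=(\sA(y)-\Id)\sJ u,\qquad\TT(t)=\chi\MM\alpha\MM^*\chi . \]
The operator $\TT$ is self-adjoint and commutes with $\sJ$. From~\eqref{eq.example},
\begin{equation}\label{eq.uv}
\eps\partial_tu=(\sJ+\ii\TT)u+\tfrac12\chi E,\qquad\eps\partial_tv=-\ii\TT u+(1-\tfrac12\chi)E,
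\end{equation}
and $v(0)=0$. These equations do not involve $w$, so no constant below depends on $\kappa$.

\paragraph{Focusing.}
Let $t\le t_0$. As long as $\|u\|+\|v\|_*\le2r_0$, we have $\|E\|_*\lesssim r_0^2$, and therefore
\[ \frac1\eps\int_0^t\|E\|_*\lesssim r_0t_0^{1/2}=o(r_0). \]
By~\eqref{eq.alpha}, the function $u_{\rm app}=\bar c\,r_0h^{d/2}e^{t\sJ/\eps}\chi\MM(f,f)$ solves $\eps\partial_tu_{\rm app}=(\sJ+\ii\TT)u_{\rm app}$ up to an error of norm $\cO(r_0|\alpha|_{L^\infty}h^2)$. It has the same initial value as $u$. The linear flow is unitary and $\eps^{-1}\int_0^{t_0}|\alpha|_{L^\infty}\lesssim1/h$. Hence $\|u-u_{\rm app}\|=o(r_0)$.

Next, let $\KK=\ii\TT(\sJ+\ii\TT)^{-1}$, whose range lies in that of $\chi$. By~\eqref{eq.alpha}, $\KK=o(1)$ and $\partial_t\KK=\cO(1)$ as operators on $L^2$. By~\eqref{eq.uv},
\[ \eps\partial_t(v+\KK u)=(1-\tfrac12\chi)E+\tfrac12\KK\chi E+\eps(\partial_t\KK)u . \]
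Thus $\|v\|_*=o(r_0)$. Since $\|u_{\rm app}\|\le\sqrt2r_0$, these estimates persist up to $t_0$.

Define
\[ r=\|u\|,\qquad I=h^{-d}\int\Re(\bar u_1^2u_2)\,{\rm d}x,\qquad\Theta=I/r^3 . \]
Then $|\Theta|\lesssim1$. By~\eqref{eq.focus}, and since $I$ is invariant under $e^{t\sJ/\eps}$,
\begin{equation}\label{eq.t0}
r(t_0)=(\sqrt2+o(1))r_0,\qquad\Theta(t_0)=\Theta_0+o(1),\qquad\|v(t_0)\|_*=o(r_0).
\end{equation}

\paragraph{Explosive growth.}
For $t\ge t_0$ we have $\TT=0$. Let a prime denote differentiation in $s=(t-t_0)/\eps$. We choose a small constant $\eta>0$, and then a small constant $r_*>0$. Consider the maximal interval $[0,s_*]$, with $s_*\le2/(\Theta_0r_0)$, on which
\begin{equation}\label{eq.boot}
\Theta\ge\Theta_0/2,\qquad\|v\|_*\le\eta r,\qquad r\le r_* .
\end{equation}
By our assumption on $T^\star$, the solution exists there. On this interval
\[ E=q(u)+\sB(v)\sJ u+\cO(r^3) \]
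in the norm $\|\cdot\|_*$. Put $e=r\|v\|_*+r^3$. From~\eqref{eq.q} and~\eqref{eq.uv},
\[ r'=\tfrac32\Theta r^2+\cO(e),\qquad I'=\tfrac12\|\chi q(u)\|^2+\cO(r^2e). \]
Since $u=\chi u$, the Cauchy--Schwarz inequality gives $3I\le r\|\chi q(u)\|$. For $\eta$ and $r_*$ small, we deduce
\begin{equation}\label{eq.growth}
\tfrac12\Theta_0r^2\le r'\le Cr^2,\qquad\Theta'\ge-Ce/r .
\end{equation}

To estimate $v$, note that $u'=\sJ u+\cO(r^2)$ and $v'=\cO(r^2)$. With~\eqref{eq.q}, this gives
\[ E=\big(\sJ^{-1}q(u)+\sB(v)u\big)'+\cO(r^3). \]
We integrate $v'=(1-\frac12\chi)E$ and use $r^3\lesssim rr'$. Together with~\eqref{eq.t0}, this yields
\begin{equation}\label{eq.v}
\|v\|_*\le o(r_0)+Cr^2 .
\end{equation}
Inserting~\eqref{eq.v} in~\eqref{eq.growth} and taking $r$ as the variable, we obtain
\[ \Theta\ge\Theta_0-o(1)-C\int_{r_0}^{r_*}\frac{o(r_0)+\varrho^2}{\varrho^2}\,{\rm d}\varrho\ge\Theta_0-o(1)-Cr_* . \]
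For $r_*$ small, the first two inequalities in~\eqref{eq.boot} are therefore strict at $s_*$. The lower bound on $r'$ also gives $s_*<2/(\Theta_0r_0)$. By maximality, $r(s_*)=r_*$. The upper bound on $r'$ and $r_0\to0$ show that $s_*\ge1$.

\paragraph{Conclusion.}
Since $I\le|u|_{L^\infty}r^2$, there is a point $x_*$ where $|u|\ge\Theta_0r_*/2$ at $s=s_*$. The matrix $\sJ$ is skew-symmetric, so $|u(x_*)|$ varies by $\cO(r_*^2)$ on $[s_*-1,s_*]$. Using~\eqref{eq.v}, and with $r_*$ chosen small enough, we have on this interval and at $x_*$
\[ \jb{\sJ y,\sJ u}\ge|u|^2-4|u||v|\ge\Theta_0^2r_*^2/8 . \]
But $(\arctan w)'=\kappa\jb{\sJ y,\sJ u}$. With $\kappa=8\pi/(\Theta_0r_*)^2$, the function $\arctan w(x_*)$ increases by at least $\pi$, which is impossible. Hence $T^\star\le t_0+2t_0^{1/2}/\Theta_0\to0$.\qed

\section{Applications}\label{S.applications}

Let $b$ be a time-independent topography, $h_b=1-b$ the depth at rest, $h=h_b+\eta$ the total depth and $u$ the velocity. Write $D_t=\partial_t+u\cdot\nabla$. We consider two systems from~\cite[Section~6.2]{DDM}, with auxiliary unknowns $q$ and $r$. The hyperbolized Boussinesq--Peregrine system is
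\begin{equation}\label{eq.hBP}
\left\{\begin{aligned}
&\partial_th+\nabla\cdot(hu)=0,\\
&h_b(D_tu+\nabla\eta)+\delta^2\nabla q+\delta^2\big(\tfrac12h_b^2\partial_tr+h_b\,\partial_tu\cdot\nabla b\big)\nabla b=0,\\
&\eps^2\partial_tq=-h_b(r+\nabla\cdot u),\\
&\tfrac13h_b^3\partial_tr+\tfrac12h_b^2\,\partial_tu\cdot\nabla b=q .
\end{aligned}\right.
\end{equation}
The hyperbolized Serre--Green--Naghdi system (see also~\cite{Richard}) is
\begin{equation}\label{eq.hSGN}
\left\{\begin{aligned}
&\partial_th+\nabla\cdot(hu)=0,\\
&h(D_tu+\nabla\eta)+\delta^2\nabla q+\delta^2\big(\tfrac12h^2(D_tr-r\nabla\cdot u)+hD_t^2b\big)\nabla b=0,\\
&\eps^2(D_tq+q\nabla\cdot u)=-h(r+\nabla\cdot u),\\
&\tfrac13h^3(D_tr-r\nabla\cdot u)+\tfrac12h^2D_t^2b=q .
\end{aligned}\right.
\end{equation}
Setting $\eps=0$ gives the corresponding dispersive models. We take the mildly prepared data
\begin{equation}\label{eq.mild}
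(\eta,u,q,r)|_{t=0}=(\eta_0,u_0,0,-\nabla\cdot u_0).
\end{equation}
They correspond to $\nu=\delta$, which is exactly the threshold when $d=2$. For this reason the results of~\cite{DDM} on these data are restricted to $d=1$; see Remarks~6.8 and~6.10 there. We now cover $d=2$ and add a convergence rate that is uniform in $\delta$.

\begin{Proposition}
Let $d\in\{1,2\}$ and $h_\star,C_0>0$. There exist $T,C>0$ such that the following holds for both systems and all $0<\eps\le\delta\le1$. Assume that $h_b+\eta_0\ge h_\star$ and
\[ 0<M:=|\eta_0|_{H^k}+|u_0|_{H^k}+\delta|\nabla\cdot u_0|_{H^k}+|b|_{H^{k+1}}+\delta|b|_{H^{k+2}}\le C_0 . \]
For~\eqref{eq.hBP}, omit the last term of $M$ and assume also $h_b\ge h_\star$. Then the solution with data~\eqref{eq.mild} exists on $[0,T/M]$, and $V=(\eta,u,\eps\delta q,\delta r)$ satisfies
\[ |V|_{H^i}+|\partial_tV|_{H^{i-1}}\le CM\delta^{2-i},\qquad2\le i\le k . \]
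Moreover the dispersive model has a solution $(\underline\eta,\underline u)\in L^\infty(0,T/M;H^k)$ with data $(\eta_0,u_0)$, independent of $\eps$, such that
\[ |(\eta-\underline\eta,u-\underline u)(t)|_{L^2}\le CM\sqrt{\eps t}. \]
\end{Proposition}

\begin{proof}
\emph{Structure.} Let $\tilde q=\eps\delta q$ and $\tilde r=\delta r$. Let $U$ consist of $V$ and the stationary unknowns $b$, $\nabla b$ and, for~\eqref{eq.hSGN}, $\delta\nabla^2b$. Put $\bar h=h_b$ for~\eqref{eq.hBP} and $\bar h=h$ for~\eqref{eq.hSGN}. Multiply the four equations by $\bar h/h$, $1$, $\delta/(\eps\bar h)$ and $\delta$. Both systems then take the form~\eqref{eq.general}, with coefficients independent of $\eps$, with $\sG(0)=0$, and with
\[ \LL V=(0,\,-\delta\nabla\tilde q,\,-\tilde r-\delta\nabla\cdot u,\,\tilde q). \]
The nonzero eigenvalues of the symbol are $\pm\ii\jb{\delta\xi}$, so (H3) and (H4) hold with $C_{\mathscr L}=0$. On the components of $V$, the matrix $\sS_0$ is symmetric with quadratic form
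\begin{equation}\label{eq.form}
\frac{\bar h}hX_1^2+\bar h|X_2|^2+\bar h\big(\tfrac12\bar hX_4+\delta X_2\cdot\nabla b\big)^2+\frac1{\bar h}X_3^2+\frac{\bar h^3}{12}X_4^2 ,
\end{equation}
so (H2) holds where $h,\bar h>0$. For~\eqref{eq.hBP}, the other matrices $\sS_l$ are symmetric as well. For~\eqref{eq.hSGN}, their symmetry is broken only by the terms containing $\tilde q\,\nabla\cdot u$ and $\tilde r\,\nabla\cdot u$.

\emph{Symmetrization of~\eqref{eq.hSGN}.} We use the idea of the near-identity symmetrizer of~\cite[Section~6.2.3]{DDM} to check the conditions of Remark~\ref{R.symmetry}. On $\Omega=\{|\tilde q|<h\}$, the function $H=h+\frac\eps\delta\tilde q$ is at least $h-|\tilde q|>0$. The third equation reads
\[ H\,\nabla\cdot u=-\tfrac\eps\delta D_t\tilde q-h\tilde r/\delta . \]
With $\ell=\frac\eps\delta\tilde r/H$, it implies
\[ \frac{D_t\tilde q+\tilde q\nabla\cdot u}{h}=\frac1H\Big(D_t\tilde q-\frac{\tilde r\tilde q}\delta\Big),\qquad D_t\tilde r-\tilde r\nabla\cdot u=D_t\tilde r+\ell D_t\tilde q+\frac hH\frac{\tilde r^2}\delta . \]
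Make these substitutions, then add $\ell$ times the fourth equation to the third. These row operations are invertible. The new coefficient of $D_tV$ is symmetric. Its quadratic form is~\eqref{eq.form} with $X_3^2/h$ replaced by $X_3^2/H$ and $X_4$ replaced by $X_4+\ell X_3$. Note also that $\ell\tilde q/\eps=\tilde r\tilde q/(H\delta)$.

We thus obtain a system satisfying (H1)--(H4), up to additional source terms $\delta^{-1}F(U)\tilde r\zeta$ with $\zeta\in\{\tilde q,\tilde r\}$. The local theory applies to it for fixed parameters. By the last two equations of~\eqref{eq.hSGN}, both $\tilde r/\delta$ and $\tilde q/\delta$ are linear combinations of the components of $(U,\partial_tU,\nabla U)$, with coefficients that are uniformly smooth functions of $U$. Hence the additional source terms and their first derivatives are of type $\cQ_0$. This gives~\eqref{eq.prolonged} with the new matrices.

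\emph{Preparation.} At $t=0$ we have $|U|_{H^k}\lesssim M$ and $\LL U=0$, hence $|\partial_tU|_{H^{k-1}}\le CM$. The last two equations give $\partial_tq=0$ and $|\partial_tr|_{H^{k-2}}\le CM$. Therefore $|\LL\partial_tU|_{H^{k-2}}\le C\delta M$. Differentiating the system in time, we get $|\partial_t^2U|_{H^{k-2}}\le C\frac\delta\eps M$. Since $\eps\le\delta\le\delta^{d/2}$, Corollary~\ref{C.J} applies with $J=2$, $\nu=\delta$ and $\gamma=0$. This gives the lifespan and the bounds.

\emph{Convergence.} The functions $U$, $\partial_tU$ and $\nabla U$ are $\cO(M)$ in $L^2\cap L^\infty$. By the equation, $\LL U=\cO(\eps M)$ in $L^2\cap L^\infty$. In particular $|(\tilde q,\tilde r)|_{L^\infty}\le C\delta M$. Let $U'$ be the solution for a parameter $\eps'\le\eps$, and let $W=U-U'$. Then $W(0)=0$ and
\[ |\PP^\perp W|_{L^2}\le C\eps M,\qquad\delta|\nabla\cdot(u-u')|_{L^2}\le|W|_{L^2}+C\eps M . \]
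We subtract the two systems in their first form, whose coefficients do not depend on $\eps$, and test against $W$. The stiff terms are $\cO(M)$ in $L^2$ and lie in the range of $\PP^\perp$, so they contribute at most $C\eps M^2$. The non-symmetric terms contribute at most $CM|W|_{L^2}(|W|_{L^2}+\eps M)$. Thus
\[ \ddt(\sS_0W,W)_{L^2}\le CM|W|_{L^2}^2+C\eps M^2 , \]
and Gr\"onwall's lemma gives $|W(t)|_{L^2}\le CM\sqrt{\eps t}$ on $[0,T/M]$.

For fixed $\delta$, the family therefore converges in $C([0,T/M];L^2)$ as $\eps\to0$, at the stated rate. It is bounded in $L^\infty(H^k)$, so it converges in $C(H^{k'})$ for every $k'<k$. Moreover $\partial_tU$ is bounded in $L^\infty(H^{k-1})$, and so is $q$ by the fourth equation. Both enter the equations linearly, so we may pass to weak limits in them. The limit solves the system with $\eps=0$.
\end{proof}

\appendix

\section{Product, commutator and composition estimates}\label{S.technical}

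We use two classical facts (see~\cite[Appendix~B]{Lannes}). The first is Moser's inequality $|F(U)|_{H^m}\le C(|U|_{L^\infty})|U|_{H^m}$, for smooth $F$ with $F(0)=0$. The second is the product law
\begin{equation}\label{eq.law}
|fg|_{H^{m-c-c'}}\lesssim|f|_{H^{m-c}}|g|_{H^{m-c'}},\qquad c,c'\ge0,\quad c+c'\le m,
\end{equation}
valid because $m>d/2$. We write $|f|_{H_\delta^s}=|\jb{\delta D}^sf|_{L^2}$, which is equivalent to $|f|_{L^2}+\delta^s|f|_{H^s}$ for $s\ge0$.

\begin{Lemma}[Products]\label{L.product}
If $a,p,q\ge0$ and $p+q\le m$, then $|fg|_{X_{p+q}^a}\lesssim|f|_{X_p^a}|g|_{X_q^a}$.
\end{Lemma}

\begin{proof}
Let $l_p=\max\{p-a,0\}$. Then
\[ 1/\sigma_p^a=\max\big\{(\omega/\jb\xi)^{l_p}\jb\xi^{p-m},\ \nu\eps^{-p}\jb{\delta\xi}^{p-m}\big\}. \]
We distinguish two kinds of functions of order $p$:
\begin{itemize}
\item \emph{slow pieces} $\eps^{-l}\delta^if'$, with $0\le i\le l\le l_p$ and $|f'|_{H^{m-c}}\lesssim1$ for $c=p-l+i$;
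\item \emph{fast pieces} $\nu\eps^{-p}f'$, with $|f'|_{H_\delta^{m-p}}\lesssim1$.
\end{itemize}
All are bounded in $X_p^a$, because $\eps^{-l}\delta^i\jb\xi^{i-l}\le(\omega/\jb\xi)^{l_p}$. Conversely, $\omega$ is equivalent to $\eps^{-1}\max\{1,\delta\jb\xi\}$. By partitioning frequency space, any $f$ of norm one in $X_p^a$ is therefore a sum of at most three pieces. It suffices to show that the product of pieces of orders $p$ and $q$ is a piece of order $p+q$.

For two slow pieces this follows from~\eqref{eq.law} and $l_p+l_q\le l_{p+q}$. For two fast pieces, put $s=m-p-q$. Rescaling~\eqref{eq.law} gives
\[ |f'g'|_{H_\delta^s}\lesssim\delta^{-d/2}|f'|_{H_\delta^{m-p}}|g'|_{H_\delta^{m-q}}, \]
and we use $\nu\delta^{-d/2}\le1$. For a slow piece of order $p$ and a fast piece of order $q$, \eqref{eq.law} and $s+c\le m-q$ give
\[ |f'g'|_{H_\delta^s}\lesssim|f'|_{H^{m-c}}\big(|g'|_{H^c}+\delta^s|g'|_{H^{s+c}}\big)\lesssim\delta^{-c}. \]
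Since $\eps^{-l}\delta^{i-c}=\eps^{-l}\delta^{l-p}\le\eps^{-p}$, the product is a fast piece.
\end{proof}

\begin{Lemma}[Composition]\label{L.composition}
Let $F$ be smooth on $\RR^n$ with $F(0)=0$. For $p\in\{-1,0\}$, one has $|F(U)|_{X_p}\le C(|U|_{X_p})|U|_{X_p}$.
\end{Lemma}

\begin{proof}
Let $p=0$. If $\nu\le\delta^m$, then $\sigma_0=\jb\xi^m$ and this is Moser's inequality. Otherwise, split $U=V+W$ according to which term realizes the minimum in $\sigma_0$. Then $|V|_{H^m}+\nu^{-1}|W|_{H_\delta^m}\le2|U|_{X_0}$. Moser's inequality bounds $F(V)$ in $H^m$. It also gives
\[ |F(U)-F(V)|_{H_\delta^m}\le C\big(|W|_{L^2}+\delta^m|U|_{H^m}+\delta^m|V|_{H^m}\big)\le C\nu|U|_{X_0}, \]
with $C=C(|U|_{X_0})$. This proves the case $p=0$. For $p=-1$, apply that case and Lemma~\ref{L.product} to $\nabla F(U)=F'(U)\nabla U$.
\end{proof}

\begin{Lemma}[Commutator]\label{L.commutator}
If $\tau$ is admissible, then
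\[ |[\tau(D),S]f|_{L^2}\lesssim|S|_{X_{-1}}|\jb D^{-1}f|_\tau,\qquad|Sf|_\tau\lesssim|S|_{X_{-1}}|f|_\tau, \]
with constants independent of $\tau$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L.weights}(i), the ratio $\tau(\xi)/\tau(\eta)$ lies between $1$ and $(\jb\xi/\jb\eta)^k$. If $\jb\xi\le2\jb\eta$, this gives $|\tau(\xi)-\tau(\eta)|\lesssim|\xi-\eta|\,\tau(\eta)/\jb\eta$. If $\jb\xi>2\jb\eta$, then $\jb{\xi-\eta}\ge\jb\xi/2$, and admissibility gives
\[ 0\le\tau(\xi)-\tau(\eta)\le\tau(\eta)\frac{\sigma_{-1}(\xi)}{\sigma_{-1}(\eta)}\lesssim\tau(\eta)\frac{\sigma_{-1}(\xi-\eta)}{\jb\eta\,\sigma_0(\eta)} . \]
In both cases,
\[ |\tau(\xi)-\tau(\eta)|\lesssim\sigma_{-1}(\xi-\eta)\,\frac{\tau(\eta)}{\jb\eta}\Big(\frac1{\sigma_0(\xi-\eta)}+\frac1{\sigma_0(\eta)}\Big). \]
The commutator bound follows from Young's inequality, the Cauchy--Schwarz inequality and $|1/\sigma_0|_{L^2}\lesssim1$. The second bound follows from the first and $|S|_{L^\infty}\lesssim|S|_{X_{-1}}$.
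\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} G.~Browning and H.-O.~Kreiss. Problems with different time scales for nonlinear partial differential equations. \emph{SIAM J. Appl. Math.} 42 (1982), 704--718.

\bibitem{CJS} B.~Cheng, Q.~Ju and S.~Schochet. Three-scale singular limits of evolutionary PDEs. \emph{Arch. Ration. Mech. Anal.} 229 (2018), 601--625.

\bibitem{CRS} B.~Coppi, M.~N.~Rosenbluth and R.~N.~Sudan. Nonlinear interactions of positive and negative energy modes in rarefied plasmas (I). \emph{Ann. Physics} 55 (1969), 207--247.

\bibitem{Duchene} V.~Duch\^ene. Rigorous justification of the Favrie--Gavrilyuk approximation to the Serre--Green--Naghdi model. \emph{Nonlinearity} 32 (2019), 3772--3797.

\bibitem{DDM} V.~Duch\^ene, A.~Duran and K.~Msheik. Three-scale singular limits with applications to rapidly rotating fluids and the hyperbolization of dispersive systems. arXiv:2606.01913 (2026).

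\bibitem{JMR} J.-L.~Joly, G.~M\'etivier and J.~Rauch. Coherent and focusing multidimensional nonlinear geometric optics. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 28 (1995), 51--113.

\bibitem{KM} S.~Klainerman and A.~Majda. Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids. \emph{Comm. Pure Appl. Math.} 34 (1981), 481--524.

\bibitem{Lannes} D.~Lannes. \emph{The Water Waves Problem: Mathematical Analysis and Asymptotics}. American Mathematical Society, 2013.

\bibitem{Levine} H.~A.~Levine. Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$. \emph{Arch. Ration. Mech. Anal.} 51 (1973), 371--386.

\bibitem{Majda} A.~Majda. \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

\bibitem{Richard} G.~L.~Richard. An extension of the Boussinesq-type models to weakly compressible flows. \emph{Eur. J. Mech. B Fluids} 89 (2021), 217--240.

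\bibitem{Schochet} S.~Schochet. Symmetric hyperbolic systems with a large parameter. \emph{Comm. Partial Differential Equations} 11 (1986), 1627--1651.

\bibitem{SX20} S.~Schochet and X.~Xu. Moderately fast three-scale singular limits. \emph{SIAM J. Math. Anal.} 52 (2020), 3444--3462.

\bibitem{SX22} S.~Schochet and X.~Xu. Toward uniform existence and convergence theorems for three-scale systems of hyperbolic PDEs with general initial data. \emph{Comm. Partial Differential Equations} 47 (2022), 2401--2443.

\bibitem{Tao} T.~Tao. Global regularity of wave maps I. Small critical Sobolev norm in high dimension. \emph{Int. Math. Res. Not.} (2001), 299--328.

\end{thebibliography}

\end{document}
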